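# Non-uniform vanishing in a competition model with nonlocal diffusion and free boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Ni and Shi studied a Lotka–Volterra competition system with nonlocal diffusion and free boundaries. They proved that an invader whose range stays bounded vanishes in $L^1$. They obtained uniform vanishing in part of the parameter space and conjectured that it always holds. We show that the conjecture fails for every parameter value left open, and we determine all the sets on which the invader can survive. For continuous data, these are the compact null sets of subcritical diameter. For Hölder data and regular kernels, they are the Beurling–Carleson sets among these, with a different sharp condition on the critical parameter surface. We also prove that such survival is possible only at a spreading threshold, and that it occurs at the threshold for narrow bump data.

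## 1. Introduction

We consider

$$
\begin{cases}
u_t=d_1(J_1*u-u)+u(1-u-kv), & g(t)<x<h(t),\\
v_t=d_2(J_2*v-v)+\gamma v(1-v-bu), & x\in\mathbb R,\\
u=0, & x\notin(g(t),h(t)),\\
h'=\mu\int_{g}^{h}\int_{h}^{\infty}J_1(x-y)u(t,x)\,dy\,dx,\\
g'=-\mu\int_{g}^{h}\int_{-\infty}^{g}J_1(x-y)u(t,x)\,dy\,dx,
\end{cases}\tag{1}
$$

with $h(0)=-g(0)=h_0$ and $(u,v)|_{t=0}=(u_0,v_0)$. All constants are positive. Our $b$ is called $h$ in [1].

Throughout, the kernels are continuous, bounded, even and nonnegative, with $J_i(0)>0$ and $\int J_i=1$. The data are continuous, bounded and nonnegative, with $\{u_0>0\}=(-h_0,h_0)$ and $v_0\not\equiv0$. Then (1) has a unique global solution ([3]; see [1, Theorem A]). It is bounded, $u>0$ on $(g(t),h(t))$, and $0\le v\le1+Ce^{-\gamma t}$.

The solution has *bounded range* if the limits $g_\infty,h_\infty$ of the fronts are finite. In that case its *exceptional set* is
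$$E=\{x:\ u(t,x)\not\to0\text{ as }t\to\infty\}.$$
It *vanishes uniformly* if the range is bounded, $\|u(t)\|_\infty\to0$, and $v\to1$ locally uniformly.

Let $\lambda_p(l)$ be the principal eigenvalue of $\varphi\mapsto d_1(\int_IJ_1(\cdot-y)\varphi(y)dy-\varphi)$ on a compact interval $I$ of length $l$. It has a positive continuous eigenfunction. As a function of $l$, it increases strictly and continuously from $-d_1$ to $0$ [4, Proposition 3.4].

Put $a=d_1+k-1$. When $a>0$, let $l_*=\infty$ if $k\ge1$, and otherwise define $l_*$ by $\lambda_p(l_*)=k-1$. Set
$$F(q)=\gamma(1-q)\big((bk-1)q-ab\big)-d_2q,\qquad \Delta=bk-1-\Big(\sqrt{ab}+\sqrt{d_2/\gamma}\Big)^2 .$$
We have $F(0),F(1)<0$, and $\Delta$ is the maximum over $(0,1)$ of
$$\frac{F(q)}{\gamma q(1-q)}=bk-1-\frac{ab}{q}-\frac{d_2}{\gamma(1-q)}.$$
So $F$ has no root, a double root, or two simple roots in $[0,1]$, according as $\Delta<0$, $\Delta=0$ or $\Delta>0$. The condition $\Delta\ge0$ thus describes the set $\Theta_2$ of [1]. When it holds, let $q_*$ be the smallest root and $p_*=kq_*-a$.

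### Previous results

With local diffusion, Du and Lin [5] obtained uniform vanishing in the cases they studied. The best result I know for (1) is the following.

**Theorem A** (Du–Ni–Shi [1, Theorems 1.1 and 1.2]). *Suppose the range is bounded.*

1. *Then $a>0$, $h_\infty-g_\infty\le l_*$, $u\to0$ in $L^1(\mathbb R)$, and $v\to1$ in $L^1_{\rm loc}(\mathbb R)$.*
2. *If $\Delta<0$, the solution vanishes uniformly. If $\Delta\ge0$, then either it vanishes uniformly, or $E$ is a nonempty null set on which $(u,v)\to(p_*,1-q_*)$.*

Remark 1.3 of [1] conjectures that the last alternative never happens. The sequel [2] studies the threshold $\mu_*=\sup\{\mu:\text{the range is bounded}\}$. It records the question of uniform vanishing as only partly answered.

### New results

**Theorem 1 (all exceptional sets).** *Let $a>0$ and $\Delta\ge0$, and let $J_1,J_2,\mu$ be arbitrary. Let $2h_0<l_*$, and let $K\subset(-h_0,h_0)$ be a nonempty compact null set. Then there is $u_0$ such that the solution with $v_0\equiv1$ has bounded range and $E=K$.*

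*Consequently, up to translation, the nonempty exceptional sets are exactly the nonempty compact null sets of diameter less than $l_*$.*

Thus, for $a>0$, bounded range implies uniform vanishing for all data **if and only if** $\Delta<0$. For example, take $d_1=\frac14$, $d_2=\frac12$, $k=\gamma=1$ and $b=4$. Then $(u,v)$ can converge to $(\frac14,\frac12)$ on any prescribed compact null set and to $(0,1)$ elsewhere.

Write $K_\delta=\{x:\operatorname{dist}(x,K)\le\delta\}$. Put $\kappa=1$ if $\Delta>0$, and $\kappa=\frac12$ if $\Delta=0$.

**Theorem 2 (regular data).** *Let $a>0$ and $\Delta\ge0$, and let the $J_i$ be Lipschitz with $J_i'\in L^1$. Consider the condition*
$$\int_0^1|K_\delta|^\kappa\,\frac{d\delta}{\delta}<\infty.\tag{2}$$

1. *If $u_0,v_0$ are Hölder continuous, $\inf v_0>0$, and the range is bounded, then $K=E$ satisfies (2).*
2. *If the set $K$ in Theorem 1 satisfies (2), then $u_0$ can be chosen Lipschitz.*

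For $\kappa=1$, (2) is the Beurling–Carleson condition (see [6]). A symmetric Cantor set with $2^j$ intervals of length $c2^{-j}(j+1)^{-s}$ at stage $j$, where $s>0$, has Hausdorff dimension one. It satisfies (2) exactly when $s\kappa>1$.

The next theorem is a correct form of the conjecture. It holds for all parameters.

**Theorem 3 (survival only at a threshold).** *Consider two solutions of (1) with*
$$\mu\le\tilde\mu,\qquad h_0\le\tilde h_0,\qquad u_0\le\tilde u_0,\qquad v_0\ge\tilde v_0,\qquad(\mu,u_0,v_0)\ne(\tilde\mu,\tilde u_0,\tilde v_0).$$
*If the second has bounded range, then the first vanishes uniformly. In particular, for any fixed data, vanishing is uniform for every $\mu<\mu_*$.*

Finally, counterexamples do not require specially designed profiles.

**Theorem 4 (bump data).** *Let $a>0$ and $\Delta\ge0$, and let the $J_i$ be nonincreasing on $[0,\infty)$. Let $\Phi\ge0$ be continuous, even, and nonincreasing on $[0,\infty)$, with $\{\Phi>0\}=(-1,1)$ and $\Phi(0)=1$. Assume $1-\Phi(x)\ge c|x|^n$ on $[-1,1]$ for some $c,n>0$. Take $v_0\equiv1$ and $u_0=\sigma\Phi(\cdot/h_0)$. For every sufficiently small $h_0$ there is $\sigma^*\in(0,\infty)$ such that:*

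- *if $0<\sigma<\sigma^*$, the solution vanishes uniformly;*
- *if $\sigma=\sigma^*$, the range is bounded and $E=\{0\}$;*
- *if $\sigma>\sigma^*$, the range is unbounded.*

The profile $\Phi=\exp(-x^2/(1-x^2))$ gives $C^\infty$ counterexamples.

**Related work and method.** Sharp thresholds for scalar bistable equations go back to Zlatoš [7] and Du–Matano [8]. For nonlocal diffusion, Hu [9] proves convergence of threshold solutions to continuous ground states when dispersal dominates the reaction. Besse et al. [10] study pinning and discontinuous ground states for weak dispersal. In contrast, our threshold solutions converge to zero almost everywhere.

As in [1], we view (1) at each point $x$ as a forced planar ODE. The main estimate shows that its trajectories separate near the equilibrium $(p_*,q_*)$, even when this is a saddle-node. The estimate uses an adjoint linearized equation, as Nadin [11] does for local threshold solutions. We then prescribe the time at which each point $x$ leaves this equilibrium, and recover $u_0$ by a fixed point argument. Of Theorem A we use only part 1.

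## 2. The pointwise system

Vector inequalities are componentwise, $\gg$ means strict inequality in both components, and $|\cdot|$ is the maximum norm on $\mathbb R^2$. The positive constants $c,C$ may change from line to line. We assume $a>0$.

Put $w=1-v$ and $U=(u,w)$. For each $x$, the function $Z=U(\cdot,x)$ takes values in $\Sigma=\{(p,q):p\ge0,\ q\le1\}$ and solves
$$Z'=f(Z)+m(t),\qquad f(p,q)=\big(p(kq-a-p),\ -d_2q+\gamma(1-q)(bp-q)\big),\tag{3}$$
with forcing
$$m(t,x)=\big(d_1\mathbf 1_{(g(t),h(t))}\,J_1*u,\ \ d_2J_2*w\big).\tag{4}$$

We first study solutions of (3) in $\Sigma$ for general bounded measurable $m$. Since $f$ is quadratic, the difference $D=\tilde Z-Z$ of two solutions satisfies
$$D'=MD+\tilde m-m,\qquad M=f'\big(\tfrac12(Z+\tilde Z)\big).\tag{5}$$
The off-diagonal entries $kp$ and $\gamma b(1-q)$ of $f'$ are nonnegative on $\Sigma$. So the comparison principle holds, and strict inequality in a component persists.

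An *adjoint* of the pair $Z,\tilde Z$ is a solution of $\pi'=-M^{T}\pi$ with nonnegative final value. It is nonnegative at all earlier times, and
$$(\pi\cdot D)'=\pi\cdot(\tilde m-m).\tag{6}$$

**Equilibria.** The origin is a hyperbolic sink. The other zeros of $f$ in $\Sigma$ are the points $(kq-a,q)$ with $q\in(0,1)$ and $F(q)=f_2(kq-a,q)=0$. At such a point $bp>q>0$. The matrix $f'$ there has negative trace, positive off-diagonal entries, and determinant $-pF'(q)$.

Let $\Delta\ge0$ and $P=(p_*,q_*)$. If $\Delta>0$, there is one further equilibrium $P^+\gg P$, which is a hyperbolic sink. The matrix $A=f'(P)$ has eigenvalues $\lambda\ge0>-\nu$, and $\lambda=0$ exactly when $\Delta=0$. Let $e,\hat e$ be corresponding eigenvectors and $\ell,\hat\ell$ the dual basis, with $e,\ell\gg0$.

Write $f(P+Y)=AY+B(Y,Y)$ with $B$ symmetric and bilinear. In the coordinates $Y=Z-P=ye+z\hat e$, equation (3) becomes
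$$y'=\lambda y+\ell\cdot B(Y,Y)+\ell\cdot m,\qquad z'=-\nu z+\hat\ell\cdot B(Y,Y)+\hat\ell\cdot m.\tag{7}$$
If $\Delta=0$, we take $e=(k,1)$. Then $f(P+se)=(0,-\gamma(bk-1)s^2)$, so
$$\beta:=-\ell\cdot B(e,e)>0.$$

**Lemma 1.** (i) *A bounded solution of (3) with $m(t)\to0$ converges to an equilibrium.*

(ii) *Let $\mathcal W\subset\Sigma\cap\{q<1\}$ be a compact set whose only equilibrium is $P$. For every $r>0$ there are $T,\epsilon>0$ with the following property. If $Z\in\mathcal W$ and $|m|\le\epsilon$ on $[t-T,t+T]$, then $|Z(t)-P|\le r$.*

*Proof.* Let
$$V=\gamma b\,(kpq-ap-p^2/2)-k\gamma q^2/2+kd_2\big(q+\log(1-q)\big).$$
Then $\nabla V\cdot f=\gamma bp(kq-a-p)^2+kf_2^2/(1-q)$. On compact subsets of $\Sigma\cap\{q<1\}$, this gives
$$V(Z)'\ge c|f(Z)|^2-C|m|.\tag{8}$$

(i) Since $f_2(p,1)=-d_2$, the solution eventually stays in such a compact set. By (8), for large $t$ the function $V(Z(t))$ cannot cross downwards any fixed compact interval that avoids the finitely many equilibrium values of $V$. Hence $V(Z(t))$ converges, and (8) gives $\int_t^{t+1}|f(Z)|^2\to0$. As $Z$ is Lipschitz, $f(Z(t))\to0$. There are finitely many equilibria, so $Z$ converges.

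(ii) Otherwise the Arzelà–Ascoli theorem gives an unforced solution $Z:\mathbb R\to\mathcal W$ with $Z(0)\ne P$. By (8), $\int_{\mathbb R}|f(Z)|^2<\infty$, so $Z(\pm\infty)=P$. Then (8) gives $f(Z)\equiv0$, a contradiction. ∎

**Lemma 2.** *Let $\Delta\ge0$. There are $r,c,C>0$ such that the following holds for solutions $Z=P+Y$ and $\tilde Z=P+\tilde Y$ on $[s,t]$ with $|Y|,|\tilde Y|\le r$.*

(i) *Suppose each solution, with its own forcing, satisfies*
$$\min_im_i\ge-\chi,\qquad\min_iY_i\le\chi,\tag{9}$$
*where $\chi\ge0$ and $\int_s^t\chi\le1$. Then every adjoint satisfies*
$$|\pi(s)|\ge c|\pi(t)|\exp\Big(c\int_s^t(\lambda+|Y|+|\tilde Y|)\Big).$$

(ii) *If $\Delta=0$, $m\ge0$ and $|m|\ge\theta>0$ on $[s,t]$, then $\int_s^t|Y|\ge c\sqrt\theta\,(t-s)-C$.*

*Proof.* Integrals are over $[s,t]$, and constants are independent of $r\le1$.

(i) Assume $\pi\neq0$, and write $\pi=\alpha(\ell+\omega\hat\ell)$. Since $\pi\ge0$, the number $\alpha=\pi\cdot e$ is comparable to $|\pi|$, and $|\omega|\le C$. From $M=A+B(Y+\tilde Y,\cdot)$ we get
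$$-\alpha'/\alpha=\lambda+(\ell+\omega\hat\ell)\cdot B(Y+\tilde Y,e),\qquad\omega'=(\lambda+\nu)\omega+O(r).\tag{10}$$
If $\lambda>0$, the first identity proves the claim for small $r$.

Let $\lambda=0$. By (9), $|m|\le C\ell\cdot m+C'\chi$. Integrating the first equation in (7) therefore gives $\int|m|\le C+Cr\int|Y|$. The second equation then gives the same bound for $\int|z|$. By (9), $ye_i+z\hat e_i\le\chi$ for some $i$, so $y_+\le C(|z|+\chi)$. Hence
$$\int(|z|+y_+)\le C+Cr\int|Y|.$$
Since $-y=|y|-2y_+$, we also have
$$\ell\cdot B(Y,e)=-\beta y+O(|z|)\ge c|Y|-C(|z|+y_+).$$
The same estimates hold for $\tilde Y$. Solving the equation for $\omega$ backwards gives $|\omega(t')|\le Ce^{-\nu(t-t')}+Cr$. Integrating the first identity in (10) now yields
$$\log\frac{\alpha(s)}{\alpha(t)}\ge(c-Cr)\int(|Y|+|\tilde Y|)-C.$$
This proves (i) for small $r$.

(ii) Put $\psi=y-Qz^2$, where $Q\ge1$. By (7),
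$$\psi'\ge(c-CQr)|m|-C(1+Qr)(y^2+z^2)+2\nu Qz^2.$$
Also $y^2\le2\psi^2+C(Qr)^2z^2$. Choose $Q$ large and then $r$ small. We obtain $\psi'\ge c\theta-C\psi^2$ and $|\psi|\le C|Y|$. Thus
$$\frac{d}{dt}\arctan\frac{\psi}{\sqrt\theta}\ge c\sqrt\theta-C\frac{\sqrt\theta\,\psi^2}{\theta+\psi^2}\ge c\sqrt\theta-C|Y|.$$
Integrate, and use that $\arctan$ is bounded. ∎

## 3. Prescribing exit times

Let $\Delta\ge0$ and fix $0<\eta\le a/(2k)$. Then $\eta<q_*/2<1/2$. Put
$$N(p,q)=\max\{bp,q\},\qquad\zeta=(1/b,1),\qquad c_0=\min\{a/2,d_2\}.$$
For $0\le s\le\eta$ we have $f(s\zeta)\le-c_0s\zeta$. Suppose $m\ge0$, $N(m)\le c_0\eta/2$ and $N(Z(t_0))\le\eta$. Comparison with a multiple of $\zeta$ gives
$$N(Z(t))\le\eta e^{-c_0(t-t_0)}+\int_{t_0}^te^{-c_0(t-s)}N(m(s))\,ds<\eta\qquad(t>t_0).\tag{11}$$
Also, the set $\{Z\gg P\}$ is forward invariant whenever $m\ge0$.

Let $Z(t;\sigma,m)$ be the solution starting at $(\sigma,0)$. There is $\sigma_+$ such that $Z(t;\sigma_+,0)\gg P$ for large $t$. Indeed, choose $p_1>p_*$ and $c>0$ such that $f_1\ge-2p^2$ and $f_2\ge cp$ for $p\ge p_1$, $0\le q\le q_*$. In this region $\log p+2q/c$ is nondecreasing along unforced solutions. So for $\sigma_+>p_1e^{2/c}$, the solution crosses $q=q_*$ with $p>p_1$.

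In this section $0\le\sigma\le\sigma_+$ and $0\le m_i\le\epsilon_0$, where $\epsilon_0\le1$ is small enough for (11). All these solutions stay in a fixed compact subset of $\{p\ge0,\ 0\le q<1\}$.

We say that $Z$ *lingers on $[0,\tau]$* if $N(Z(\tau))\ge\eta$ and $Z(\tau)\not\gg P$. By the two invariance properties, both conditions then hold on all of $[0,\tau]$. In particular, $\sigma\ge\eta/b$.

**Lemma 3.** *There are $\epsilon_0,c,C>0$, depending only on $f$ and $\eta$, with the following properties. Let $Z=Z(\cdot;\sigma,m)$ and $\tilde Z=Z(\cdot;\tilde\sigma,\tilde m)$ linger on $[0,\tau]$, where $\tau\ge1$. Put $\Lambda(t)=\int_0^t(\lambda+|Y|+|\tilde Y|)$.*

(a) *The first component of $Z$ is at least $c$ on $[0,\tau]$.*

(b) *If $|m|\ge\theta>0$ on $[s,t]\subset[0,\tau]$, then $\int_s^t(\lambda+|Y|)\ge c\theta^{1-\kappa}(t-s)-C$.*

(c) *Every adjoint on $[0,\tau]$ satisfies $\pi_1(0)\ge c|\pi(t)|e^{c\Lambda(t)}$ for $0\le t\le\tau$.*

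(d) *If $\sigma\le\tilde\sigma$ and $m\le\tilde m$, then $C\ge|\tilde Z(\tau)-Z(\tau)|\ge c(\tilde\sigma-\sigma)e^{c\Lambda(\tau)}$.*

*Proof.* Lingering solutions stay in a fixed compact set whose only equilibrium is $P$. Apply Lemma 1(ii) with the $r$ of Lemma 2. For small $\epsilon_0$ we get $|Y|,|\tilde Y|\le r$ on $[T,\tau-T]$. On this interval Lemma 2 applies with $\chi=0$.

The rest of $[0,\tau]$ has length at most $2T$. There we use $p'\ge-Cp$ and $|\pi'|\le C|\pi|$. This proves (a) and (b), and also (c) with $|\pi(0)|$ in place of $\pi_1(0)$.

Now $-\pi_1'=M_{11}\pi_1+M_{21}\pi_2$ with $M_{21}\ge c$, and $-\pi_2'\ge-C\pi_2$. Hence $\pi_1(0)\ge c|\pi(1)|\ge c'|\pi(0)|$, which proves (c). For (d), take $\pi(\tau)=(1,1)$ and use (6) and (c). ∎

Let $\mathcal M$ be the set of continuous maps $m:[0,\infty)\to[0,\epsilon_0]^2$, with the topology of locally uniform convergence.

**Lemma 4.** *There is a continuous function $S:[1,\infty]\times\mathcal M\to[\eta/b,\sigma_+]$ with the following properties. The solution $Z=P+Y=Z(\cdot;S(\tau,m),m)$ lingers on $[0,t]$ for every finite $t\le\tau$. If $\tau<\infty$, then $N(Z(\tau))=\eta$. For $1\le\tau\le\tilde\tau<\infty$,*
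$$|S(\tilde\tau,\tilde m)-S(\tau,m)|\le C\int_0^\tau|\tilde m-m|+C(\tilde\tau-\tau)\exp\Big(-c\int_0^\tau(\lambda+|Y|)\Big).\tag{12}$$

*Proof.* Let $\tau<\infty$. By (5), both components of $Z(\tau;\sigma,m)$ increase strictly with $\sigma$. By (11), $N(Z(\tau;\sigma,m))$ is less than $\eta$ at $\sigma=0$ and greater than $\eta$ at $\sigma=\sigma_+$. Let $S(\tau,m)$ be the unique $\sigma$ at which it equals $\eta$. Uniqueness and continuous dependence show that $S$ is continuous. By (11), $S$ is nondecreasing in $\tau$.

Let $\delta=S(\tilde\tau,m)-S(\tau,m)$, where $\tilde\tau\geq\tau>1$. Lemma 3(d), applied at each time in $[1,\tau]$, gives $|Y|+|\tilde Y|\ge c\delta$ there. Applying it again gives $\delta e^{c\delta(\tau-1)}\le C$, and so $\delta^2\le C/(\tau-1)$. Thus $S(\tau,m)$ converges as $\tau\to\infty$, uniformly in $m$. This defines the continuous extension to $\tau=\infty$. Lingering passes to the limit because it is a closed condition.

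For (12), let $\tilde Z$ correspond to $(\tilde\tau,\tilde m)$, and let $D=\tilde Z-Z$. There is a convex combination $\pi(\tau)$ of $(b,0)$ and $(0,1)$ such that
$$\pi(\tau)\cdot D(\tau)=N(\tilde Z(\tau))-N(Z(\tau))=N(\tilde Z(\tau))-N(\tilde Z(\tilde\tau))=O(\tilde\tau-\tau).$$
For the adjoint with this final value, (6) gives
$$\pi_1(0)\,|S(\tilde\tau,\tilde m)-S(\tau,m)|\le C(\tilde\tau-\tau)+C\int_0^\tau|\pi||\tilde m-m|.$$
Divide by $\pi_1(0)$ and use Lemma 3(c). ∎

## 4. Solutions with bounded range, and the proof of Theorem 3

The next lemma is essentially part 2 of Theorem A. We give a short proof, which is used again in Section 6.

**Lemma 5.** *If the range is bounded, then $E$ is a compact null subset of $(g_\infty,h_\infty)$. Moreover, $U\to0$ locally uniformly on $\mathbb R\setminus E$. If $E\ne\emptyset$, then $\Delta\ge0$ and $U\to P$ on $E$. In particular, vanishing is uniform exactly when $E=\emptyset$.*

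*Proof.* By part 1 of Theorem A, the forcing (4) tends to zero locally uniformly in $x$. By Lemma 1(i), each $U(\cdot,x)$ converges to an equilibrium. Fatou's lemma gives $|E|=0$.

A quadratic Lyapunov function gives each hyperbolic sink an open neighbourhood that is forward invariant under small forcing. Solutions in it converge to the sink, uniformly if their forcings tend to zero uniformly. Since $U$ is continuous, the set of $x$ attracted by a given sink is open, and the convergence there is locally uniform.

For $P^+$ this open set is null, hence empty. For the origin it is $\mathbb R\setminus E$. So $E$ is closed, and clearly $E\subset(g_\infty,h_\infty)$. ∎

**Lemma 6.** *If the range is bounded, then*
$$u(t+1,x)\ge c\|u(t)\|_1\qquad\text{for }t\ge0,\ x\in(g(t),h(t)).\tag{13}$$
*Here $c$ depends only on the coefficients, $J_1$, $h_0$, and upper bounds for $u$, $v$ and $h_\infty-g_\infty$. Moreover, $\int_0^\infty\|u(t)\|_1\,dt<\infty$.*

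*Proof.* Let $I=(g(t),h(t))$ and $\mathcal J\varphi=\int_IJ_1(\cdot-y)\varphi(y)dy$. On $[t,t+1]\times I$ we have $u_t\ge d_1\mathcal Ju-Cu$. Iteration gives $u(t+1)\ge e^{-C}(d_1\mathcal J)^nu(t)/n!$ for every $n$.

Choose $\delta\in(0,h_0)$ with $J_1\ge J_1(0)/2$ on $[-3\delta,3\delta]$, and fix $n>(h_\infty-g_\infty)/\delta$. Any two points of $I$ are joined by $n$ steps of length at most $\delta$. Integrating over the $\delta$-neighbourhoods in $I$ of the intermediate points bounds the kernel of $\mathcal J^n$ from below. This proves (13).

For large $t$ we have $h(t+1)-h(t)\le\delta$, so (13) gives $h'(t+1)\ge c\|u(t)\|_1$. Integrate this inequality. ∎

**Comparison and continuous dependence.** For two solutions with $\mu\le\tilde\mu$, put $D_1=(u-\tilde u)_+$, $D_2=(w-\tilde w)_+$ and
$$\Psi=\|D_1\|_1+\sup_x\int_x^{x+1}D_2+(h-\tilde h)_++(\tilde g-g)_+.$$
By (5),
$$\partial_tD_1\le CD_1+C\mathbf 1_{(g,h)}D_2+d_1J_1*D_1+C\mathbf 1_{(g,h)\setminus(\tilde g,\tilde h)},\qquad \partial_tD_2\le C(D_1+D_2)+d_2J_2*D_2.$$
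When $h\ge\tilde h$ we have $h'-\tilde h'\le\mu\|D_1\|_1$, and similarly for $g$. Gronwall's inequality gives $\Psi(t)\le C_T\Psi(0)$ on $[0,T]$.

This recovers the comparison principle of [3]. For equal $\mu$, we can also exchange the two solutions. This shows that $m(\cdot,0)$, and hence $U(\cdot,0)$, depends continuously on the data on bounded time intervals.

**Proof of Theorem 3.** By comparison, $U\le\tilde U$, $m\le\tilde m$, and both ranges are bounded. Suppose $x_0\in E$. Then $x_0\in\tilde E$, and by Lemma 5 both $U(t,x_0)$ and $\tilde U(t,x_0)$ tend to $P$. Hence $D(t):=\tilde U(t,x_0)-U(t,x_0)\to0$.

We have $U\not\equiv\tilde U$, because $U$ determines the data, the fronts and $\mu$. By (5), each component of $\tilde U-U$ is a supersolution of $\varphi_t=d_iJ_i*\varphi-C\varphi$. This holds on $(\tilde g,\tilde h)$ for $i=1$ and on $\mathbb R$ for $i=2$. Since $J_i(0)>0$, positivity of a component spreads to $x_0$, so $D(t)\ne0$ for all large $t$. Near $P$ the off-diagonal entries of $M$ are positive. Hence $D(t)\gg0$ for all large $t$.

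Next we verify (9). Since $w\ge-Ce^{-\gamma t}$, we have $\tilde m_i\ge m_i\ge-Ce^{-\gamma t}$. The curve $\underline Z=P+t^{-2}e$ therefore satisfies
$$\underline Z'-f(\underline Z)=-(2t^{-3}+\lambda t^{-2})e+O(t^{-4})\le\tilde m(t,x)$$
for all $x$ and all $t\ge T$, if $T$ is large.

Suppose $\tilde U(t,x_0)\gg\underline Z(t)$ for some $t\ge T$. The same then holds for $x$ near $x_0$. By comparison, $\tilde E$ contains an interval, which contradicts Lemma 5. Thus both trajectories at $x_0$ satisfy (9) on $[T,\infty)$ with $\chi=Ct^{-2}$.

Enlarge $T$ so that Lemma 2(i) applies on every interval $[T,t]$ and $D(T)\gg0$. For the adjoint with $\pi(t)=(1,1)$, (6) gives
$$2|D(t)|\ge\pi(T)\cdot D(T)\ge c\min_iD_i(T)>0,$$
with $c$ independent of $t$. This contradicts $D(t)\to0$. Hence $E=\emptyset$, and Lemma 5 completes the proof. ∎

## 5. Proof of Theorem 1

By Lemma 5 and Theorem A, a nonempty exceptional set is compact and null, and $\operatorname{diam}E<h_\infty-g_\infty\le l_*$. It remains to construct a solution with $E=K$.

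Choose $h_1>h_0$ with $2h_1<l_*$. Let $\varphi>0$ be a principal eigenfunction on $I=[-h_1,h_1]$. Then
$$d_1\int_IJ_1(x-y)\varphi(y)\,dy=a_1\varphi(x),\qquad a_1=d_1+\lambda_p(2h_1)<a.$$
Fix $\eta\in(0,a/(2k)]$ such that $a_2:=a-k\eta>a_1$, and use Section 3 with this $\eta$. Put $a_3=d_2+\gamma/2$, and fix $0<\omega<\min\{a_2-a_1,\gamma/2\}$.

**Step 1: exit times.** Since $|K_\delta|\to0$ as $\delta\to0$, we can choose a strictly decreasing sequence $\delta_j\to0$ and numbers $L_j\ge1$ with
$$\sum_jL_j|K_{\delta_j}|<\infty.\tag{14}$$
Let $n$ be large, so that $K_{\delta_{n-1}}\subset(-h_0,h_0)$ and $b\sigma_+/n\le\eta$. Put $t_n=1$ and $t_{j+1}=t_j+L_j$ for $j\ge n$.

Define $\vartheta(\delta_j)=t_j$ for $j\ge n$, and interpolate linearly. Set $\vartheta=1$ on $[\delta_n,\infty)$ and $\vartheta(0)=\infty$. The function
$$\tau(x)=\vartheta(\operatorname{dist}(x,K))$$
is continuous with values in $[1,\infty]$, and is infinite exactly on $K$. Also $\int_{\mathbb R}(\tau-1)\le\sum_{j\ge n}L_j|K_{\delta_j}|$.

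Choose a Lipschitz function $\xi:\mathbb R\to[0,1]$ with $\{\xi>0\}=(-h_0,h_0)$, such that $\xi=1$ on $K_{\delta_n}$ and $\xi\le1/n$ outside $K_{\delta_{n-1}}$. Define
$$G_t=\{x\in K_{\delta_{n-1}}:\tau(x)>t\},\qquad\rho(t)=\|\xi\|_1e^{-\omega t}+\int_0^te^{-\omega(t-s)}|G_s|\,ds.$$
As $n\to\infty$, we have $\|\xi\|_1+\int_0^\infty|G_t|dt\to0$. Hence $\sup\rho+\int_0^\infty\rho\to0$. Since $e^{\omega t}\rho(t)$ is nondecreasing,
$$\int_0^te^{-a_i(t-s)}\rho(s)\,ds\le\frac{\rho(t)}{a_i-\omega}\qquad(i=2,3).\tag{15}$$

**Step 2: the map.** Let $X$ be the set of quadruples of continuous functions $(m_1,m_2,g,h)$ such that:

- $0\le m_1\le\Gamma_1\rho(t)\varphi(x)$ on $[0,\infty)\times I$;
- $0\le m_2\le\Gamma_2\rho(t)$ on $[0,\infty)\times\mathbb R$;
- $h$ and $-g$ are nondecreasing on $[0,\infty)$, start at $h_0$, and are at most $h_1$.

We choose $\Gamma_1,\Gamma_2$ below, independently of $n$. So $m_i\le\epsilon_0$ for large $n$. With the topology of locally uniform convergence, $X$ is a nonempty closed convex subset of a Fréchet space.

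Given an element of $X$, write $m_x=(m_1,m_2)(\cdot,x)$ and set
$$u_0(x)=\xi(x)\,S(\tau(x),m_x)\quad(|x|\le h_0),\qquad u_0(x)=0\quad(|x|>h_0).\tag{16}$$
This function is continuous and is positive exactly on $(-h_0,h_0)$. For each $x$, let $U(\cdot,x)=(u,w)(\cdot,x)$ solve (3) with initial value $(u_0(x),0)$ and forcing $(\mathbf 1_{(g,h)}m_1,m_2)$. Then $u=0$ outside $(g(t),h(t))$. Define
$$\mathcal T(m_1,m_2,g,h)=(d_1J_1*u,\ d_2J_2*w,\ \hat g,\ \hat h).$$
Here $\hat h(0)=-\hat g(0)=h_0$, and $\hat g',\hat h'$ are the right-hand sides of the front equations in (1), evaluated at $(u,g,h)$.

**Step 3: $\mathcal T(X)\subset X$.** By Lemma 4, comparison and (11), we have $N(U(t,x))\le\eta$ whenever $x\notin G_t$. Therefore
$$u_t\le-a_2u+\Gamma_1\rho\varphi+C\mathbf 1_{G_t}\quad\text{on }I,\qquad w_t\le-a_3w+\gamma bu+\Gamma_2\rho+C\mathbf 1_{G_t}\quad\text{on }\mathbb R.$$
In this step $C$ is independent of $n,\Gamma_1,\Gamma_2$. Variation of constants and (15) give
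$$u\le\frac{\Gamma_1\rho\varphi}{a_2-\omega}+u^\sharp,\qquad w\le\frac{(\Gamma_2+C\Gamma_1)\rho}{a_3-\omega}+w^\sharp,$$
where
$$u^\sharp=u_0e^{-a_2t}+C\int_0^te^{-a_2(t-s)}\mathbf 1_{G_s}\,ds,\qquad w^\sharp=\int_0^te^{-a_3(t-s)}\big(\gamma bu^\sharp+C\mathbf 1_{G_s}\big)\,ds.$$
These functions satisfy $\|u^\sharp(t)\|_1+\|w^\sharp(t)\|_1\le C\rho(t)$. Since the kernels are bounded and $\min_I\varphi>0$,
$$d_1J_1*u\le\Big(\frac{a_1\Gamma_1}{a_2-\omega}+C\Big)\rho\varphi\quad\text{on }I,\qquad d_2J_2*w\le\Big(\frac{d_2(\Gamma_2+C\Gamma_1)}{a_3-\omega}+C\Big)\rho.$$
We have $a_1<a_2-\omega$ and $d_2<a_3-\omega$. So we can choose $\Gamma_1$, and then $\Gamma_2$, such that the two brackets are at most $\Gamma_1$ and $\Gamma_2$. Finally, for large $n$,
$$\max\{\hat h,-\hat g\}\le h_0+\mu\int_0^\infty\|u(t)\|_1\,dt\le h_0+C(1+\Gamma_1)\int_0^\infty\rho\le h_1.$$

**Step 4: a fixed point.** The functions $U$ and $U_t$ are bounded uniformly over $X$, and translation of $J_i$ is continuous in $L^1$. Also $\hat g,\hat h$ are uniformly Lipschitz. So $\mathcal T(X)$ is equicontinuous and relatively compact.

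Suppose a sequence converges in $X$. By Lemma 4, the initial values (16) converge pointwise. The forcings converge in $L^1_{\rm loc}(dt)$ for all $x$ outside a countable set, namely the values that a limiting front takes on a whole time interval. Continuous dependence in (3) and dominated convergence show that the images converge pointwise, and hence locally uniformly. Thus $\mathcal T$ is continuous. By the Schauder–Tychonoff theorem it has a fixed point.

At the fixed point, $u>0$ for $|x|<h_0$. If $t>0$, $x\in(g(t),h(t))$ and $J_1*u(t,x)>0$, then the first component of the forcing at $x$ is positive just before time $t$. Hence $u(t,x)>0$. Finitely many applications of this fact give $u(t,\cdot)>0$ on $(g(t),h(t))$.

It follows that $g,h$ are $C^1$ with $g'<0<h'$. The forcing therefore depends continuously on $x$ in $L^1_{\rm loc}(dt)$, and $U$ is continuous. So $(u,1-w,g,h)$ is the solution of (1) with data $(u_0,1)$, and its range is contained in $I$.

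If $x\in K$, then $U(\cdot,x)$ lingers for all time, and $x\in E$ by Lemma 3(a). If $x\notin K$, then eventually $w(t,x)\le\eta<q_*$, and $x\notin E$ by Lemma 5. Hence $E=K$. ∎

## 6. Proof of Theorem 2

### Sufficiency (part 2)

In Section 5 take $\delta_j=2^{-j}$ and $L_j=L|K_{\delta_j}|^{\kappa-1}$ for large $j$. The constant $L\ge1$ is chosen below, before $n$. Condition (2) gives (14). We show that the function (16) is Lipschitz at the fixed point.

*Dependence on the exit time.* If $l_i$ are the lengths of the bounded gaps of $K$, then $|K_\delta|=2\delta+\sum_i\min\{l_i,2\delta\}$. Hence $|K_{\delta_j}|\le2|K_{\delta_{j+1}}|$.

For $j\ge n$, the trajectories at points of $K_{\delta_{j+1}}$ linger on $[0,t_{j+1}]$. Lemma 3(a) and (13) therefore give
$$m_1(t,x)\ge c|K_{\delta_j}|\qquad(t_j\le t\le t_{j+1},\ |x|\le h_0).$$
By Lemma 3(b), any solution with forcing $m_x$ that lingers on $[0,t_j]$ satisfies
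$$\int_0^{t_j}(\lambda+|Y|)\ge(j-n)(cL-C).$$
The constants here do not depend on $L$ or $n$. Fix $L$ so large that, for $m=m_x$ and $\tau\ge t_j$, the exponential in (12) is at most $4^{n-j}$.

On $[\delta_{j+1},\delta_j]$ we have $|\vartheta'|=2^{j+1}L_j\le2L\,4^j$. By (12) and continuity at $0$, the function $\delta\mapsto S(\vartheta(\delta),m_x)$ is Lipschitz on $[0,\infty)$, uniformly for $|x|\le h_0$.

*Dependence on the forcing.* By (11) and the integrability of $\rho$, we have $\int_0^\infty|U(t,y)|\,dt\le C\tau(y)$. Hence
$$\int_0^\infty|m_x-m_{x'}|\,dt\le C\sum_i\int|J_i(x-y)-J_i(x'-y)|\,\tau(y)\,dy\le C|x-x'|.$$
The last step uses $\tau-1\in L^1$ and $J_i'\in L^1\cap L^\infty$. By (12), $|S(s,m_x)-S(s,m_{x'})|\le C|x-x'|$ for every $s\in[1,\infty]$.

The two estimates show that $u_0$ is Lipschitz.

### Necessity (part 1)

Assume $E\ne\emptyset$, and put $H(t)=\max_{x\in E}|U(t,x)-P|$. For large $t$ we have $v_t\ge d_2/2-Cv$ on $[g_\infty,h_\infty]$, so $v\ge c$ there. By the proof of Lemma 5, for large $t$ the values $U(t,x)$, $x\in E$, avoid fixed neighbourhoods of the sinks. Lemma 1(ii) now gives $H(t)\to0$.

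**Step 1: points near $E$ leave late.** Let $\alpha\in(0,1]$ be a Hölder exponent of the data. Fix $T\ge1$ with $E\subset(g(T),h(T))$, and put $\varrho(t)=\lambda+H(t)+1/t$.

Let $x_0\in E$, let $\delta=|x-x_0|$ be small, and put $D=U(\cdot,x)-U(\cdot,x_0)$. Since $J_i'\in L^1$, the two forcings differ by at most $C\delta$ on $[T,\infty)$. They also differ by at most $C\delta$ in $L^1(0,T)$, because $h'$ and $-g'$ have positive lower bounds on $[0,T]$. Hence $|D(T)|\le C\delta^\alpha$.

Use the norm $\|ye+z\hat e\|=|y|+|z|$. For $t\ge T$, (5) gives
$$\|D\|'\le(\lambda+CH+C\|D\|)\|D\|+C\delta.$$
Note that $t\le T\exp\int_T^t\varrho$. As long as $t\|D(t)\|\le1$, Gronwall's inequality therefore gives
$$t\|D(t)\|\le C\delta^\alpha\exp\Big(C\int_T^t\varrho\Big).$$
Consequently there are $c_1,C_1>0$ such that $\|D(t)\|\le1/t$ whenever
$$\delta\le\delta(t):=c_1\exp\Big(-C_1\int_T^t\varrho\Big).$$
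For large $t$ we get $u(t,\cdot)\ge p_*/2$ on $E_{\delta(t)}$, so $|E_{\delta(t)}|\le C\|u(t)\|_1$. Since $\delta(t)$ decreases to $0$, a change of variables gives
$$\int_0^1|E_\delta|^\kappa\frac{d\delta}\delta\le C+C\int_T^\infty\|u(t)\|_1^\kappa\,\varrho(t)\,dt.$$
If $\kappa=1$, this is finite by Lemma 6. If $\kappa=\frac12$, then $\lambda=0$. By Lemma 6 and the Cauchy–Schwarz inequality, it then suffices to prove $H\in L^2$.

**Step 2: $H\in L^2$ when $\Delta=0$.** Since $\inf v_0>0$, the function $v$ has a positive lower bound on $[0,\infty)\times[g_\infty,h_\infty]$. Outside this interval $u=0$, and small positive constants are subsolutions. So $v\ge c$ everywhere.

From $w_t=d_2(J_2*w-w)-\gamma vw+\gamma bvu$ we obtain $|w|_t\le d_2J_2*|w|-(d_2+c)|w|+Cu$. Convolving with $J_2$ and applying Gronwall's inequality gives
$$\big\|J_2*|w(t)|\big\|_\infty\le Ce^{-ct}+C\int_0^te^{-c(t-s)}\|u(s)\|_1\,ds.$$
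By Lemma 6, the function $R(t)=\sup_x|m(t,x)|$ is integrable.

In the coordinates (7), let $\overline y(t)$ and $\underline y(t)$ be the maximum and minimum of $y$ over $E$, and let $\bar z=\max_E|z|$. These functions are Lipschitz. Wherever one of them is differentiable, its derivative equals the time derivative at an extremal point $x$. So for almost every $t\ge T$,
$$\overline y'\le-\tfrac\beta2\overline y^2+C\bar z^2+CR,\qquad\underline y'\le-\tfrac\beta2\underline y^2+C\bar z^2+CR,$$
$$(\bar z^2)'\le-2\nu\bar z^2+CH^3+CR.$$
Integrate these inequalities and use $H^2\le C(\overline y^2+\underline y^2+\bar z^2)$. This gives $\int_T^tH^2\le C+C\int_T^tH^3$. Since $H\to0$, it follows that $H\in L^2$. ∎

## 7. Proof of Theorem 4

Use Section 3 with $\eta=a/(2k)$. Fix $h_1\in(0,1]$ such that $2h_1d_1\|J_1\|_\infty\le a/4$ and $J_1\ge J_1(0)/2$ on $[-h_1,h_1]$. Let $h_0<h_1$ and $0<\sigma\le\sigma_+$. The constants below do not depend on $h_0$ or $\sigma$. Since $v_0\equiv1$, we have $w\ge0$ and $m\ge0$.

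**Step 1: $U$ and $m$ are even and nonincreasing in $|x|$.** Evenness follows from uniqueness. Fix $x_1>0$ and write $x^*=2x_1-x$. For $x>x_1$,
$$J_i*U_i(x)-J_i*U_i(x^*)=\int_{x_1}^\infty\big[J_i(x-y)-J_i(x^*-y)\big]\big[U_i(y)-U_i(y^*)\big]\,dy.$$
The first bracket is nonnegative, and $\mathbf 1_{(g,h)}(x)\le\mathbf 1_{(g,h)}(x^*)$. By (5) and Gronwall's inequality, the quantity
$$\max_i\,\sup_{x>x_1}\big(U_i(t,x)-U_i(t,x^*)\big)_+$$
remains zero. This proves the claim for $U$, and the identity then proves it for $m$.

**Step 2: an a priori bound.** We claim that, for small $h_0$,
$$U(t_1,0)\not\gg P\quad\Longrightarrow\quad|m(t,0)|<\epsilon_0\ \text{ and }\ h(t)<h_1\ \text{ on }[0,t_1].\tag{17}$$
Both inequalities hold at $t=0$. By continuity, it suffices to assume their non-strict versions on $[0,t_2]$, with $t_2\le t_1$, and to deduce the strict ones there.

For $t\le t_2$, let $G_t=\{x:N(U(t,x))>\eta\}$. By (11), $G_t\subset(-h_0,h_0)$. Suppose $0\ne x\in G_t$ and $t\ge1$. By Step 1, every $U(\cdot,y)$ with $|y|\le|x|$ lingers on $[0,t]$. Lemma 3(a) gives $m_1(\cdot,0)\ge c|x|$ on $[0,t]$.

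Apply Lemma 3(b) to $U(\cdot,0)$, and Lemma 3(d) to the pair $U(\cdot,x)$, $U(\cdot,0)$. Since $\sigma\ge\eta/b$ and $|x|^{1-\kappa}\ge|x|^{1/2}$, we get
$$\big(1-\Phi(x/h_0)\big)\exp\big(c|x|^{1/2}t\big)\le C.$$
Therefore
$$0\neq x\in G_t\quad\Longrightarrow\quad t\le C|x|^{-1/2}\big(1+\log(h_0/|x|)\big).\tag{18}$$
This also holds for $t\le1$. Integrating in $x$ gives $\int_0^{t_2}|G_t|\,dt\le C\sqrt{h_0}$.

The inequality $w_t\le d_2J_2*w+\gamma bu$ shows that $w(t)\in L^1$. Integrating (3) in $x$, and using the choices of $\eta$ and $h_1$, we find
$$\frac d{dt}\|u\|_1\le-\frac a4\|u\|_1+C|G_t|,\qquad\frac d{dt}\|w\|_1\le\gamma b\|u\|_1.$$
Hence
$$\sup_{[0,t_2]}\big(\|u\|_1+\|w\|_1\big)+\int_0^{t_2}\|u\|_1\,dt\le C\sqrt{h_0}.$$
So $|m|\le C\sqrt{h_0}$ and $h\le h_0+C\sqrt{h_0}$ on $[0,t_2]$. This proves (17) for small $h_0$.

**Step 3: the threshold.** Let $\mathcal A$ be the set of $\sigma\in(0,\sigma_+]$ such that $U(t,0)\gg P$ for some $t$. It contains $\sigma_+$, and it is relatively open by continuous dependence.

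For $\sigma\in\mathcal A$, let $t_1$ be the last time at which $U(t_1,0)\not\gg P$. Then $U(t_1,0)\ge P$. By (17), $U(\cdot,0)$ lingers on $[0,t_1]$. Hence
$$N(U(t,0))\ge\eta\quad\text{for all }t\ge0.\tag{19}$$
In particular, $\sigma^*:=\inf\mathcal A\ge\eta/b>0$.

Since $\mathcal A$ is open, $\sigma^*\notin\mathcal A$. By (17), the solution with $\sigma=\sigma^*$ has bounded range. It satisfies (19) by continuous dependence, so $0\in E$ by Lemma 5. It also satisfies (18) for all $t$, so $E=\{0\}$.

Theorem 3 gives uniform vanishing for $\sigma<\sigma^*$. If some $\sigma>\sigma^*$ gave a bounded range, Theorem 3 would give uniform vanishing at $\sigma^*$, which is false. So the range is unbounded for every $\sigma>\sigma^*$. ∎
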